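# Thermal entanglement of eigenstates in the mass-deformed SYK model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monteiro, Tezuka, Altland, Huse and Micklitz argued, from random-phase and self-averaging assumptions, that eigenstates of a disordered system with long-range interactions are thermally entangled. We prove a form of this statement for the quartic SYK model with random orbital energies, with no assumption on the eigenstates. Almost all eigenstates have entanglement entropy $(1-o(1))N_A\ln2$ on any given set of $N_A=o(N)$ orbitals, and their mean entropy obeys a volume law up to $N_A=N/2$. This holds throughout regimes I and II, where the disorder may exceed the SYK coupling by any factor $o(\sqrt N)$. We also compute the order-one entropy deficit of the energy shell, including its energy dependence and the crossover between regimes. It bounds the mean eigenstate entanglement from above at every disorder strength.

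*Introduction:—* An interacting quantum dot poses the localization problem in Fock space [2,3]. Without interactions its eigenstates are Fock states, and the orbitals are unentangled. Reference [1] predicts that a weak interaction restores ergodicity. For $N_A=fN$ orbitals at the band center, its replacement for Page's formula [4] is

$$S_A-N_A\ln2=\tfrac12[\ln(1-f)+f]-\frac{2^{2N_A-N}}{2\sqrt{2f}}.\tag1$$

The derivation assumes random phases and a self-averaging local density of states. Related formulas for spin chains [5] and for the SYK model [6] also assume chaotic eigenstates.

The closest rigorous results concern the SYK model without orbital energies. Huang, Tan and Yao [7] proved an entropy deficit of order at least $f^8$. Benigni and Cipolloni [8] proved a local law and delocalization bounds. Nanda and Wang [9] obtained a volume law for all eigenstates from rotation invariance. That invariance makes the subsystem generic. Here the subsystem consists of the very orbitals in which the dominant part of the Hamiltonian is diagonal.

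Relaxation of correlation functions controls eigenstates by Shnirelman's time-averaging argument [10]. A subsystem has $4^{N_A}$ observables, however, so polynomially small errors reach only $N_A=O(\ln N)$. In this Letter we give an argument that reaches every $N_A=o(N)$. To our knowledge, it is the first proof of thermal entanglement in the disorder-dominated regime of this model.

*Model:—* Let $c_i=(\chi_{2i-1}+i\chi_{2i})/2$, with $\chi_a^2=1$, and $\sigma_i=2c_i^\dagger c_i-1$. We study

$$H=H_2+H_4=\sum_{i=1}^N m_i\sigma_i+g\sum_{|S|=4}J_S\chi_S,\tag2$$

where $\chi_S$ is the ordered product of the four Majorana operators in $S$. The coefficients are independent centered Gaussians, of variance $\delta^2$ for $m_i$ and $1$ for $J_S$. Both $\delta>0$ and $g>0$ may depend on $N$. The bandwidths are

$$\Delta_2^2=N\delta^2,\qquad \Delta_4^2=g^2\binom{2N}{4},\qquad \Delta^2=\Delta_2^2+\Delta_4^2 .$$

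In the terminology of [1], regime I is $\delta\ll\Delta_4/\sqrt N$, regime II is $\Delta_4/\sqrt N\ll\delta\ll\Delta_4$, and regime III extends from there to localization. The SYK coupling $u$ and the relaxation scale $\Gamma$ are

$$u^2=\tfrac23g^2(2N)^3\simeq 8\Delta_4^2/N,\qquad \Gamma=\frac{u^2}{u+\delta}.$$

The spectrum is almost surely simple, since the discriminant is a polynomial that is nonzero at $J=0$ and generic $m$. The $D=2^N$ eigenstates $\psi_\alpha$ therefore have definite parity. An overline denotes the average over $\alpha$, and $\mathbb E$ the average over all other randomness. Constants $c,C$ are absolute.

*Entanglement entropy:—* Our main result concerns individual eigenstates.

**Theorem 1.** *Suppose $\delta/\Delta_4\to0$. There is an absolute $f_0>0$ such that, for each fixed $f\in(0,f_0]$, all large $N$, and every set $A$ of $N_A\le fN$ orbitals,*

$$\mathbb E\,\overline{S_A}\ \ge\ N_A\left(\ln2-\frac{C}{\ln\ln(1/f)}\right).\tag3$$

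*Moreover, $\mathbb E\,\overline{S_A}\ge cN_A$ for all large $N$ and all $N_A\le N/2$.*

Since $S_A\le N_A\ln2$, Markov's inequality applies to the deficit. If $N_A=o(N)$, then with probability tending to one, $S_A/N_A\to\ln2$ for all but a vanishing fraction of eigenstates.

The second result concerns the order-one term. Let $S_A^{\rm sh}$ be the entropy on $A$ of the uniform mixture of eigenstates with $|E/\Delta-x|\le\epsilon$.

**Theorem 2.** *Let $N_A/N\to f\in(0,1)$ and $\Delta_2^2/\Delta^2\to r\in[0,1]$, with no other condition on $\delta$. As $N\to\infty$ (in probability) and then $\epsilon\to0$,*

$$S_A^{\rm sh}-N_A\ln2\ \to\ \tfrac12\left[\ln(1-\phi)+\phi-\phi x^2\right],\qquad \phi=rf+(1-r)f^4.\tag4$$

*The mean entanglement entropy of the eigenstates in the window is at most $S_A^{\rm sh}$.*

At $r=1$ and $x=0$, Eq. (4) is the shell term of Eq. (1). Intermediate $r$ gives the crossover of that term, which [1] left open. In regime I the deficit at $x=0$ is $f^8/4+O(f^{12})$, so Page's value is not recovered. For window averages, this supplies an explicit constant for the bound of [7].

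We now present the proof of Theorem 1. The five lemmas below and Theorem 2 are proved in the Supplemental Material.

*Fock space geometry:—* Label Fock states by the eigenvalues $n\in\{\pm1\}^N$ of the $\sigma_i$. A *codebook* is a nonempty set $\mathcal C\subset\{\pm1\}^N$. Define

$$q_f(\psi)=\frac1N\max_{|\mathcal C|\le2^{fN}}\ \sum_n|\psi_n|^2\max_{x\in\mathcal C}\,x\cdot n .$$

This measures how well $2^{fN}$ occupation patterns can describe $\psi$.

**Lemma 1.** *If $\psi$ has definite parity and $N_A\le fN$ with $f\le1/2$, the average of $S_A$ over sets of size $N_A$ is at least $N_A\ln2\,[1-2q_f(\psi)-C\sqrt f]$.*

*Dynamics:—* Write $O(t)=e^{iHt}Oe^{-iHt}$, $\tau=\mathrm{tr}/D$, $|O|_2^2=\tau(O^\dagger O)$ and $\|O\|^2=\mathbb E|O|_2^2$. Expand disorder-dependent operators in Majorana monomials and in Hermite polynomials of the $J_S$. Let $\mathcal N$ be the total Hermite degree.

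Call orbital $j$ *fresh* in an operator that contains no Majorana of $j$ and depends neither on $m_j$ nor on any $J_S$ touching $j$. Let $P_j$ be the orthogonal projection onto such operators, and set

$$\mathcal M=\sum_j(1-P_j),\qquad \mathcal W=\mathcal M+\mathcal N .$$

Lemmas 2–5 assume $\delta/\Delta_4\to0$. Fix a large integer $K$ and put $T=K/\Gamma$, so that $uT=o(\sqrt N)$. Terms $o(1)$ refer to $N\to\infty$ at fixed auxiliary parameters, uniformly in $|t|\le T$.

**Lemma 2 (operator growth).** *There is an absolute $C_0$ such that, with $\lambda=e^{-C_0K}$, for $|t|\le T$ and large $N$,*

$$\sigma_i(t)=O_{i,t}+R_{i,t},\qquad\|e^{\lambda\mathcal W}O_{i,t}\|\le C,\qquad\|R_{i,t}\|\le N^{-2},$$

*where both terms are Hermitian.*

Lucas [11] bounded SYK operator growth at a rate of order $u$. Lemma 2 gives the golden-rule rate $\Gamma$, which is parametrically smaller in regime II.

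**Lemma 3 (relaxation).** *Choose disjoint blocks $B$ of a fixed number $L$ of orbitals, using only the $m_i$. Then*

$$\frac1T\int_0^T\!dt\ \frac1N\,\mathbb E\sum_B\Big|\sum_{i\in B}\sigma_i(t)\sigma_i\Big|_2\le CK^{-1/20}+C(\lambda L)^{-1/4}+o(1).$$

*Occupation histories:—* Draw $t_1,\dots,t_K$ independently and uniformly from $[0,T]$. A *readout* is a random density matrix $\rho$ together with random signs $x_{ij}$, subject to $\mathbb E[\rho\,|\,H,t_1,\dots,t_K]=\mathbb 1/D$. Its accuracy is

$$\mathcal V=\frac1{NK}\,\mathbb E\sum_{i=1}^N\sum_{j=1}^K x_{ij}\,\mathrm{tr}[\rho\,\sigma_i(t_j)].$$

**Lemma 4.** *Some readout has $\mathcal V\ge\mathbb E\,\overline{q_f}-CKf^{1/4}/\lambda-o(1)$.*

An eigenstate has the same codebook at all times. If that codebook is small, weak measurements identify the current pattern at each time without destroying the others.

**Lemma 5.** *Every sequence of readouts has $\limsup_N\mathcal V\le C/\ln K$.*

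This step is specifically quantum: a classical trajectory would specify all occupations at all times.

*Proof of Theorem 1:—* Take $K=\lfloor\ln(1/f)/8C_0\rfloor$. Lemmas 4 and 5 give

$$\limsup_{N\to\infty}\mathbb E\,\overline{q_f}\le\frac{C}{\ln\ln(1/f)}.\tag5$$

By exchangeability, $\mathbb E\overline{S_A}$ depends only on $N_A$, so Lemma 1 yields (3). This function of $N_A$ is concave by strong subadditivity for fermions [12]. It is symmetric about $N/2$ because the states are pure and have definite parity. It is therefore nondecreasing up to $N/2$, and (3) at one sufficiently small $f$ gives the volume law. ∎

*Discussion:—* Equation (5) also constrains the support of eigenstates. A typical eigenstate has vanishing weight on every union of $2^{o(N)}$ Hamming balls of radius $(\frac12-\epsilon)N$. To see this, take the centers and their negatives as a codebook.

We have not proved that individual eigenstates attain (4), nor the last term of (1). The lower bound also does not reach regime III. There $\Gamma$ falls below the single-particle level spacing, and our proofs of Lemmas 3 and 5 no longer apply. Finally, we use independent orbital energies, whereas the numerics of [1] draw them from a random matrix.

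---

# Supplemental Material

## I. Entanglement entropy and codebooks

We prove Lemma 1. The first step follows the idea of conditioning on measured sites [13]. The second uses the suppression of odd correlations familiar from fermionic de Finetti theorems [14].

*Occupation entropy:—* Let $\mathsf H$ denote Shannon entropy under $|\psi_n|^2$. For any set $A'$ of at most $fN$ orbitals, concavity of the binary entropy gives

$$\mathsf H(n_i|n_{A'})\ge\ln2\,\big(1-\mathbb E\big|\mathbb E[n_i|n_{A'}]\big|\big).$$

The vectors with entries $\mathrm{sgn}\,\mathbb E[n_i|n_{A'}]$ form a codebook of size at most $2^{fN}$. Hence $\sum_i\mathbb E|\mathbb E[n_i|n_{A'}]|\le Nq_f$. Apply the chain rule, adding orbitals in random order. The average of $\mathsf H(n_A)$ over $A$ is then at least $N_A\ln2\,[1-q_f/(1-f)]$.

*Coherences:—* Any two states obey [15]

$$S\big(\tfrac{\rho+\rho'}2\big)-\tfrac12S(\rho)-\tfrac12S(\rho')\le\tfrac{\ln2}2\|\rho-\rho'\|_1 .$$

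Dephase the orbitals of $A$ one at a time. The dephasings commute and contract the trace norm, so

$$\mathsf H(n_A)-S_A\le\ln2\sum_{i\in A}\langle O_{i,A}\rangle_\psi,\qquad O_{i,A}=\mathrm{sgn}(\rho_A-\sigma_i\rho_A\sigma_i).$$

The operator $O_{i,A}$ is even and anticommutes with $\sigma_i$. It therefore equals $i\chi_{2i-1}X+i\chi_{2i}X'$, with $X,X'$ odd Hermitian operators on $A\setminus i$. Both have norm at most one, since each term is isolated by flipping the sign of one Majorana.

Fix $i$ and take $k=\lfloor1/f\rfloor$ disjoint random choices of $A\setminus i$. The corresponding operators $i\chi_{2i-1}X$ anticommute pairwise, so their sum has norm at most $\sqrt k$. The same holds for the second term. The average of $\langle O_{i,A}\rangle$ is thus at most $2/\sqrt k$. ∎

## II. Operator growth

We prove Lemma 2 by a positive commutator estimate, in the spirit of Mourre [16]. The symmetry $H\to-H$ of the distribution lets us take $t\ge0$.

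*Setup:—* Write $J_S=b_S+b_S^\dagger$ in terms of Hermite ladder operators, whose quanta we call bosons. Then

$$\mathcal L=[H,\cdot]=\mathcal L_0+\mathcal A^\dagger+\mathcal A,\qquad \mathcal L_0=2\sum_jm_jQ_j,\qquad\mathcal A^\dagger=g\sum_Sb_S^\dagger D_S .$$

Here $D_S=[\chi_S,\cdot]$, and $Q_j=\frac12[\sigma_j,\cdot]$ has eigenvalues $0,\pm1$. Since $Q_jP_j=0$, the operator $\mathcal L_0$ commutes with every $P_j$. The operator $\mathsf d=\sum_jQ_j^2\le\mathcal M$ multiplies a Fock matrix element $O_{nn'}$ by the Hamming distance $d(n,n')$.

Absorb the square root of the Gaussian density and Fourier transform in $m_j/\delta$. Then $m_j=i\delta\,\partial_{s_j}$, and the constant function becomes a multiple of $e^{-s_j^2}$. Put $w(s)=1/(1+e^s)$ and $y=-w'$. The function $y$ is even and positive, and $\int e^{-2s^2}/y(s)\,ds<\infty$. Define

$$z_j=1-P_j+Q_j^2\,w(Q_js_j),\qquad\mathcal Z=\mathcal N+\sum_jz_j,\qquad\mathcal Y=\sum_jQ_j^2\,y(s_j).$$

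These operators commute, with $\mathcal W\le\mathcal Z\le2\mathcal W$ and $\mathcal Y\le\mathcal M$.

Let $\Pi$ project onto $\mathcal W\le\sqrt N$, and set $O_{i,t}=e^{it\Pi\mathcal L\Pi}\sigma_i$. This is Hermitian, because $\Pi$ and $i\mathcal L$ preserve Hermiticity. We estimate $\Phi=e^{\mu\mathcal Z}O_{i,t}$ for $0<\mu(t)\le1$, writing $\langle X\rangle=\langle\Phi,X\Phi\rangle$.

*Weighted norm:—* For the free part,

$$e^{\mu\mathcal Z}\,i\mathcal L_0\,e^{-\mu\mathcal Z}=i\mathcal L_0-2\mu\delta\,\mathcal Y .$$

The operator $b_S^\dagger D_S$ commutes with $z_j$ unless $S$ touches $j$, and after it acts no touched orbital is fresh. Consequently

$$\frac d{dt}\|\Phi\|^2\le2\dot\mu\langle\mathcal Z\rangle-4\mu\delta\langle\mathcal Y\rangle+2g\Big|\sum_S\langle b_S^\dagger B_S\rangle\Big|,\tag{S1}$$

$$B_S=e^{\mu z_S^+}D_Se^{-\mu z_S}-e^{-\mu z_S^+}D_Se^{\mu z_S}.$$

Here $z_S=\sum z_j$ and $z_S^+=1+\sum[1+Q_j^2w(Q_js_j)]$, summed over the touched orbitals. The norm of $B_S$ is at most $C\mu$, and $B_S$ vanishes on operators in which all touched orbitals are fresh.

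Split the remaining inputs of $B_S$ by orthogonal projections. The projection $\Pi_{S,j}$ selects those in which $j$ is the first fresh orbital containing exactly one Majorana of $S$. The projection $\Pi_S'$ selects those with no such $j$. Counting sets $S$ gives

$$\sum_{S,j}\Pi_{S,j}\le CN^3\mathcal M,\qquad\sum_S\Pi_S'\le C(\mathcal M^4+N\mathcal M^2)\le CN^{3/2}\mathcal M,$$

where the last inequality holds on the range of $\Pi$. By Cauchy–Schwarz, the $\Pi'_S$ terms contribute at most

$$C\mu gN^{3/4}\sqrt{\langle\mathcal N\rangle\langle\mathcal M\rangle}\le C\mu uN^{-3/4}\langle\mathcal W\rangle\le C\mu\Gamma\langle\mathcal W\rangle .$$

Now consider $\Theta=B_S\Pi_{S,j}\Phi$. It has $Q_j^2=1$ and no boson touching $j$. The vector $\Pi_{S,j}\Phi$ has $z_j=0$ and depends on $s_j$ as $e^{-s_j^2}$. On it, $B_S$ acts as an operator of norm at most $C\mu$ that commutes with $s_j$. Thus $\|y(s_j)^{-1/2}\Theta\|\le C\mu\|\Pi_{S,j}\Phi\|$.

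Let $I_j$ project onto exactly one boson touching $j$. Then

$$|\langle\Phi,b_S^\dagger\Theta\rangle|\le C\mu\,\|b_SI_jQ_j^2\,y(s_j)^{1/2}\Phi\|\ \|\Pi_{S,j}\Phi\|.$$

The squares of the first norm, summed over $j$ and over $S$ touching $j$, total at most $\langle\mathcal Y\rangle$. These terms therefore contribute at most $C\mu u\sqrt{\langle\mathcal Y\rangle\langle\mathcal M\rangle}$.

For $0\le Y\le M$,

$$-4\delta Y+Cu\sqrt{YM}\le C'\min(u,u^2/\delta)M\le2C'\Gamma M .$$

The right side of (S1) is thus nonpositive for $\mu=e^{-C_0\Gamma t}$, if $C_0$ is large enough. Since $\|\Phi(0)\|=e$, the bound on $O_{i,t}$ follows.

*Removing the cutoff:—* The operator $\mathcal L$ changes $\mathcal W$ by at most five. Therefore

$$\|(1-\Pi)\mathcal LO_{i,t}\|\le CuN^5e^{-\lambda\sqrt N}.\tag{S2}$$

Duhamel's formula and $uT=o(\sqrt N)$ give $\|R_{i,t}\|\le N^{-2}$. ∎

Since $\mathcal M\le N$, we also have $\|\mathcal M\sigma_i(t)\|\le C/\lambda$.

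## III. Relaxation

We prove Lemma 3. The tree description and the Schwinger–Dyson equation are standard at large $N$ [17]. We need an error bound that remains small up to time $T$.

*Trees:—* Consider finite rooted trees in which each node is a leaf or branches into three ordered children. Each node carries an independent energy distributed as $2m_1$. Let $\mathcal K$ be the direct sum, over trees, of the square-integrable functions of these energies. Fixing the root energy at $e$ gives the space $\mathcal K_e=\mathbb C\oplus\mathcal K^{\otimes3}$.

Define $\ell=\ell_0+u(V^\dagger+V)$. Here $\ell_0$ multiplies by the sum of the leaf energies. The operator $V^\dagger$ is the sum over leaves of the isometry that attaches three children, with constant dependence on their energies. On trees with $k$ branchings its norm is $O(k+1)$, so $\ell$ is essentially self-adjoint by Carleman's criterion.

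To represent $\sigma_1(t)$ we use pairs of trees with root energies $e$ and $-e$, where $e$ is distributed as $2m_1$. The generator is the sum of the two generators, again called $\ell$. We restrict to the invariant subspace of functions that are unchanged by reordering siblings together with their subtrees.

*Embedding:—* Put $\gamma_{j,+}=\sqrt2c_j^\dagger$ and $\gamma_{j,-}=\sqrt2c_j$, and give the label $(j,\pm)$ the energy $\pm2m_j$. For labels on four distinct orbitals, write the coefficient of $\gamma_{a_1}\gamma_{a_2}\gamma_{a_3}$ in $[H_4,\gamma_a]$ as $2gJ_a^{a_1a_2a_3}$. It is antisymmetric in the upper labels. The sixteen sign choices give orthonormal variables, since they are a unitary transform of sixteen couplings $J_S$.

For a function $\varphi$ on pairs with $k$ branchings in total, set

$$\iota\varphi=[6(2N)^3]^{-k/2}\sum_{\text{shapes, labels}}\varphi\prod_{\text{branchings}}J_a^{a_1a_2a_3}\prod_{\text{leaves}}\gamma_a .$$

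The roots have labels $(1,+)$ and $(1,-)$. The other nodes have labels on distinct orbitals different from $1$, and leaves are multiplied from left to right. For $k=0$ the product is replaced by $\sigma_1=\gamma_{1,+}\gamma_{1,-}-1$.

Reordering siblings changes the signs of the two products together. Labelings that differ otherwise give orthogonal terms. Hence

$$\|\iota\varphi\|^2=\omega_k\|\varphi\|^2,\qquad\omega_k=\prod_{j=1}^{3k}(1-j/N)_+\le1,$$

and $\mathcal L_0\iota=\iota\ell_0$.

For the next two computations, count orbital $1$ as never fresh. Let $\mathcal A_{\rm t}^\dagger$ be the part of $\mathcal A^\dagger$ in which $S$ touches four distinct orbitals, exactly three of them fresh in the input. A commutator is a derivation, so this part replaces one leaf by three new ones. Using $2g/6=u[6(2N)^3]^{-1/2}$, we find

$$\mathcal A_{\rm t}^\dagger\iota\varphi=u\,\iota V^\dagger\varphi .$$

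Its adjoint removes a branching whose children are all leaves. It sends $J_a^{a_1a_2a_3}\gamma_{a_1}\gamma_{a_2}\gamma_{a_3}$ to $2g\gamma_a$ and averages over the three energies. There are $(2N)^3\omega_k/\omega_{k-1}$ choices of the removed labels, so

$$\mathcal A_{\rm t}\iota\varphi=u\,\frac{\omega_k}{\omega_{k-1}}\,\iota V\varphi .$$

Both sides are zero if $\omega_k=0$. In all cases the ratio differs from one by $O(k/N)$.

The rest of $\mathcal A^\dagger$ involves at most $CN^2\mathcal M^2$ sets $S$ for each pattern of fresh orbitals, and $\mathcal M\le3k+1$ here. Vectors $\Psi_S$ with $k$ bosons satisfy $\|\sum b_S^\dagger\Psi_S\|^2\le(k+1)\sum\|\Psi_S\|^2$. This remainder and its adjoint therefore have norm at most $CgN(k+1)^{3/2}$ on the sectors concerned. Altogether,

$$\|(\mathcal L\iota-\iota\ell)\varphi\|\le Cu(k+1)^2N^{-1/2}\|\varphi\|.\tag{S3}$$

The vector on the left has $k\pm1$ bosons. The adjoint of (S3), Lemma 2 and (S2) thus show that $\iota^\dagger O_{1,t}$ solves the tree evolution with a residual of norm at most $Cu\lambda^{-2}N^{-1/2}$. Since $uT=o(\sqrt N)$,

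$$\iota^\dagger O_{1,t}=e^{it\ell}\varphi_0+o(1),$$

where $\varphi_0$ is the constant function on the unbranched pair. As $\iota$ is a contraction and $\|O_{1,t}\|=1$, it follows that $\|\sigma_1(t)-\iota e^{it\ell}\varphi_0\|=o(1)$.

Let $\mathbb E_i$ average over the couplings touching orbital $i$. Let $G_e(t)$ be the return amplitude of the unbranched tree in $\mathcal K_e$. The average $\mathbb E_1$ removes every branched term and leaves $G_eG_{-e}\sigma_1$. Hence

$$\|\mathbb E_1\sigma_1(t)\|^2\le\mathbb E|G_e(t)|^2+o(1).\tag{S4}$$

*Decay:—* Write $G_e(t)=\int e^{i\omega t}d\nu_e(\omega)$ and $\nu=\mathbb E\nu_e$. The second moment of $\nu$ is $4\delta^2+u^2$. The measure $\nu$ is symmetric, since reversing all energies and multiplying by $(-1)^k$ sends $\ell$ to $-\ell$. The Schur complement in $\mathbb C\oplus\mathcal K^{\otimes3}$ gives

$$\hat G_e(z):=\int\frac{d\nu_e(\omega)}{z-\omega}=\left[z-e-u^2\int\frac{d\nu^{*3}(\omega)}{z-\omega}\right]^{-1}.$$

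Put $\eta=1/T$, and let $p$ be the convolution of $\nu$ with the Cauchy density of width $\eta/3$. At $z=\omega+i\eta$,

$$-\mathrm{Im}\,\hat G_e=|\hat G_e|^2(\eta+\pi u^2p^{*3}),\qquad-\mathbb E\,\mathrm{Im}\,\hat G_e\le3\pi p .$$

Plancherel's theorem yields

$$\frac1T\int_0^T\mathbb E|G_e|^2dt\le C\int p(\omega)\min\Big\{1,\frac{\eta}{u^2p^{*3}(\omega)}\Big\}d\omega.\tag{S5}$$

Let $W=u+\delta$, so that $\eta/u^2=1/(KW)$. The region $|\omega|>K^{1/5}W$ has $p$-mass at most $CK^{-1/5}$. Let $p_0$ be the restriction of $p$ to the points of the complementary interval where $p^{*3}\le K^{-4/5}/W$, and let $a$ be its mass. By symmetry and Cauchy–Schwarz,

$$\frac{aK^{-4/5}}W\ge\int p_0\,p_0^{*3}=\int(p_0*p_0)^2\ge\frac{a^4}{4K^{1/5}W}.$$

Thus $a\le CK^{-1/5}$. At all remaining points the minimum in (S5) is at most $K^{-1/5}$. The time average of (S4) is therefore at most $CK^{-1/5}+o(1)$.

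*Blocks:—* Condition on the $m_i$, and mark conditional norms by a subscript $m$. For $X_i=\sigma_i(t)\sigma_i$, inserting the projection $\mathbb E_i$ gives

$$|\langle X_i,X_l\rangle_m|\le\|\mathbb E_i\sigma_i(t)\|_m+\|(1-\mathbb E_i)\sigma_l(t)\|_m .$$

Average over $i,l\in B$, apply Cauchy–Schwarz to the sum over $i$ in the second term, and extend that sum to all orbitals. Then sum over blocks and average over $m$. Since $\sum_i(1-\mathbb E_i)\le\mathcal M$,

$$\frac LN\,\mathbb E\sum_B\Big|\frac1L\sum_{i\in B}X_i\Big|_2^2\le\|\mathbb E_1\sigma_1(t)\|+C(\lambda L)^{-1/2}.$$

Jensen's inequality completes the proof. ∎

## IV. Reading out a history

We prove Lemma 4. If a random state has conditional mean $\mathbb 1/D$, then every operator $X$ determined by $H$ and the times obeys

$$\mathbb E|\mathrm{tr}\,\rho X|\le\mathbb E|X|_2 .\tag{S6}$$

*Protocol:—* Draw $\alpha$ uniformly. Let $\mathcal C_\alpha$ be an optimal codebook for $\psi_\alpha$, and put $F_\alpha(y)=\max_{x\in\mathcal C_\alpha}x\cdot y$. Set $\theta=f^{1/4}$. Starting from $\psi_\alpha$, perform for $j=1,\dots,K$ the measurement with Kraus operators

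$$M_y=\prod_i(2\pi)^{-1/4}e^{-[y_i-\theta\sigma_i(t_j)]^2/4},\qquad y\in\mathbb R^N .$$

Let $x_{\cdot j}\in\mathcal C_\alpha$ maximize the overlap with the $j$th outcome, and let $\rho$ be the final state.

Let $z$ denote a standard Gaussian vector. Discarding the $j$th outcome gives the channel $\mathcal D_j=e^{-\theta^2\mathsf d/2}$ in the eigenbasis of $\sigma(t_j)$. Equivalently, $\mathcal D_j$ is conjugation by $e^{iX_j}$, with $X_j=\frac\theta2\sum_iz_i\sigma_i(t_j)$, averaged over $z$. These channels are unital, so the mean state is $\mathbb 1/D$ at every stage.

*Decoding:—* The Gaussian maximal inequality gives $\mathbb E_zF_\alpha(z)\le N\sqrt{2f}$. Given the occupations $n$ at time $t_j$, the outcome is $\theta n+z$. The maximizing codeword therefore satisfies

$$\mathbb E_z[x_{\cdot j}\cdot n]\ge F_\alpha(n)-N\sqrt{2f}/\theta.\tag{S7}$$

In the undisturbed eigenstate, $F_\alpha(\sigma(t_j))$ has expectation $Nq_f(\psi_\alpha)$ for every $j$. It remains to bound the effect of the other measurements.

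*Earlier measurements:—* Put $\kappa^2=\lambda/2$ and $\tilde F_\alpha(n)=\kappa^{-1}\mathbb E_zF_\alpha(\kappa n+z)$. Then

$$0\le\tilde F_\alpha-F_\alpha\le N\sqrt{2f}/\kappa .$$

For any operator $X$ and any orthonormal basis $\psi'_\alpha$, we claim

$$\overline{\big|[\tilde F_\alpha(\sigma),X]\psi'_\alpha\big|^2}\le\frac N{\kappa^2}\,\big|e^{\lambda\mathsf d}X\big|_2^2 .\tag{S8}$$

Let $r_{nn'}$ be the likelihood ratio of the unit Gaussian centered at $\kappa n'$ to the one centered at $\kappa n$. With expectations under the latter,

$$\tilde F_\alpha(n')-\tilde F_\alpha(n)=\kappa^{-1}\mathbb E[(F_\alpha-\mathbb EF_\alpha)\,r_{nn'}],\qquad\mathbb E\,r_{nn'}^2=e^{4\kappa^2d(n,n')}.$$

The Gaussian Poincaré inequality gives $\mathrm{Var}\,F_\alpha\le N$. By Cauchy–Schwarz, the squared $n$th component of the vector in (S8) is at most

$$N\kappa^{-2}\,\mathbb E\Big|\sum_{n'}X_{nn'}\,r_{nn'}\,\psi'_{\alpha,n'}\Big|^2 .$$

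This no longer involves the codebook. Averaging over $\alpha$ by completeness and summing over $n$ proves (S8).

Work in the eigenbasis of $\sigma(t_j)$, and switch on each earlier unitary as $e^{isX_l}$, $0\le s\le1$. These unitaries do not depend on $\alpha$, so the evolving vectors remain an orthonormal basis. The derivative of $\langle\tilde F_\alpha\rangle$ is $i\langle[\tilde F_\alpha,X_l]\rangle$.

Split $X_l$ by applying Lemma 2 at time $t_l-t_j$. Its main part $X$ satisfies $\mathbb E|e^{\lambda\mathsf d}X|_2^2\le C\theta^2N$, because the $z_i$ are independent and centered. The remainder contributes $o(1)$, since $|\tilde F_\alpha|\le CN/\kappa$. By (S8), all earlier measurements together change the mean of $\tilde F_\alpha$ by at most $CKN\theta/\kappa+o(1)$.

*Later measurements:—* These replace $\sigma_i(t_j)$ by $\mathcal D_{j+1}\cdots\mathcal D_K\sigma_i(t_j)$. Each channel is a contraction, so the change has norm at most

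$$\sum_l\frac{\theta^2}2\|\mathsf d\,\sigma_i(t_j-t_l)\|\le CK\theta^2/\lambda .$$

Apply (S6) to the state just after measurement $j$. Together with (S7), the total loss in accuracy is at most

$$\sqrt{2f}\,(\theta^{-1}+\kappa^{-1})+CK(\theta/\kappa+\theta^2/\lambda)+o(1)\le CKf^{1/4}/\lambda+o(1).\qquad∎$$

## V. No accurate readout exists

We prove Lemma 5. Nearly degenerate orbitals provide an approximate unitary symmetry, and concentration on the unitary group controls all histories at once.

*Rounding the levels:—* The assumption $\delta/\Delta_4\to0$ gives $\delta T/N\to0$. We can therefore choose a mesh $h$ with $hT\to0$ and $\delta/h=o(N)$. Round each $m_i$ to $h\mathbb Z$, obtaining a Hamiltonian $H'$ with evolution $\sigma_i'(t)$. Duhamel's formula gives

$$\|\sigma_i'(t)-\sigma_i(t)\|\le2hT\sup_{|s|\le T}\|\mathsf d\,\sigma_i(s)\|=o(1).\tag{S9}$$

For any $R>0$, the expected number of distinct rounded levels is at most $3+2R\delta/h+N/R^2$. It is therefore $o(N)$. For fixed $L$, we can group the orbitals into blocks of $L$ equal levels, leaving $o(N)$ ungrouped on average.

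*A uniform eigenvalue bound:—* Let $\beta\ge1$ and $\Lambda=\beta^2e^\beta$. For $v\in\{\pm1\}^K$, define the Hermitian contraction $Y_l[v]=K^{-1}\sum_jv_j\sigma_l'(t_j)$. For a sign array $x$ with rows $x_i$, set

$$W_x=\sum_B\sum_{i\in B}\Big(\beta\,Y_i[x_i]-\frac\Lambda L\sum_{l\in B}Y_l[x_i]^2\Big).$$

We claim

$$\mathbb E\max_x\lambda_{\max}(W_x)\le3N+C\Lambda N\sqrt{K/L}.\tag{S10}$$

Rotate the orbitals of each block by an independent Haar element of $U(L)$. The combined rotation $\hat U$ commutes with the rounded $H_2$ and preserves the distribution of $H_4$. Replacing every $\sigma_i$ by $\hat U\sigma_i\hat U^\dagger$ thus leaves the left side of (S10) unchanged. We may now fix $H'$ and average over $U$.

First fix $x$. Haar measure is invariant under composition with permutations $\pi$ within blocks. Such a permutation changes $Y_i[x_i]$ into $Y_{\pi(i)}[x_i]$ and leaves the subtracted sum unchanged. A uniformly random map within blocks is a permutation with probability at least $e^{-N}$. At the cost of a factor $e^N$ in $\mathbb E\,\mathrm{tr}\,e^{W_x}$, we may therefore take the $\pi(i)$ independent.

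For fixed Hermitian $Z$ and independent Hermitian $Z_i$, Lieb's concavity theorem gives [18]

$$\mathbb E\,\mathrm{tr}\,e^{Z+\sum_iZ_i}\le\mathrm{tr}\exp\Big(Z+\sum_i\ln\mathbb Ee^{Z_i}\Big).$$

The inequalities $\ln s\le s/e$, and $e^{\beta s}\le e+\Lambda s^2$ for $|s|\le1$, imply

$$\ln\Big(\frac1L\sum_{l\in B}e^{\beta Y_l[x_i]}\Big)\le1+\frac\Lambda L\sum_{l\in B}Y_l[x_i]^2 .$$

The last term cancels the subtracted sum in $W_x$. Hence $\mathbb E_U\mathrm{tr}\,e^{W_x}\le2^Ne^{2N}$, and $\mathbb E_U\lambda_{\max}(W_x)\le3N$.

A fermionic creation operator has the same norm as its orbital vector. Changing $U$ to $U'$ therefore changes the rotated $\sigma_i$ by at most $4|(U-U')e_i|$ in operator norm. It follows that $\lambda_{\max}(W_x)$ is $12\Lambda\sqrt N$-Lipschitz in the Hilbert–Schmidt metric.

On any product of copies of $U(L)$, an $a$-Lipschitz function exceeds its mean by $s$ with probability at most $e^{-cLs^2/a^2}$ [19]. A union bound over the at most $2^{NK}$ arrays proves (S10).

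*Conclusion:—* Evaluate $W_x$ in a readout $(\rho,x)$. For every $v$,

$$\mathrm{tr}\,\rho\sum_{l\in B}Y_l[v]^2\le\frac1{K^2}\sum_{j,j'}\Big|\mathrm{tr}\,\rho\sum_{l\in B}\sigma_l'(t_j)\sigma_l'(t_{j'})\Big| .$$

The operators on the right do not depend on $x$, so (S6) applies, and (S9) removes the primes. The terms $j=j'$ have total weight $1/K$. For $j\ne j'$, the density of $|t_j-t_{j'}|$ is at most $2/T$, so Lemma 3 applies. Equation (S10) now gives

$$\mathcal V\le\frac3\beta+C\beta e^\beta\Big[K^{-1/20}+(\lambda L)^{-1/4}+\sqrt{K/L}\Big]+o(1).$$

Let $N\to\infty$ and then $L\to\infty$, and take $\beta=\frac1{40}\ln K$. ∎

## VI. Entropy of the energy shell

We prove Theorem 2.

*Gaussian sums:—* Consider $X=\sum_Sa_S\zeta_S\chi_S$, where the $\chi_S$ are now Hermitian monomials of degree two or four and the $\zeta_S$ are independent standard Gaussians. Suppose $\sum_{S\ni b}a_S^2\le C/N$ for each Majorana $b$, and put $v=\sum a_S^2$.

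In the Wick expansion of $\mathbb E\tau X^{2k}$, pairwise disjoint monomials give the sign $+1$. The moment thus differs from $(2k-1)!!\,v^k$ by at most $(2k-1)!!\,k^2C^k/N$. As in [20],

$$\mathbb E\tau e^{itX}=e^{-vt^2/2}+o(1).\tag{S11}$$

Two independent sums of this kind satisfy $\|[X,X']\|^2=O(1/N)$, because only overlapping monomials contribute. Their exponentials can be combined with error $o(1)$, since

$$|e^{it(X+X')}-e^{itX}e^{itX'}|_2\le\tfrac12t^2\,|[X,X']|_2 .$$

*Partial trace:—* Write $H/\Delta=h_A+h'$, where $h_A$ contains the terms supported in $A$. The variances of the two parts tend to $\phi$ and $1-\phi$. The normalized partial trace $\mathcal E_A$ is the average over independent sign flips of the Majoranas outside $A$.

A flip sends $h'=h_++h_-$ to $h_+-h_-$, where $h_-$ collects the terms that change sign. Over random flips, the variance $v_-$ of $h_-$ has mean tending to $(1-\phi)/2$. Its fluctuations have mean square $O(1/N)$, since disjoint monomials receive independent signs. Therefore

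$$\|\mathcal E_Ae^{ith'}\|^2=\mathbb E\,\tau\big(e^{-it(h_++h_-)}e^{it(h_+-h_-)}\big)=\mathbb Ee^{-2t^2v_-}+o(1)\to e^{-(1-\phi)t^2}.$$

By (S11), this is the square of the limiting mean trace of $\mathcal E_Ae^{ith'}$. That operator thus converges to a scalar, and

$$\big\|\mathcal E_Ae^{itH/\Delta}-e^{ith_A}e^{-(1-\phi)t^2/2}\big\|\to0.\tag{S12}$$

The same argument with all Majoranas flipped shows that the spectral distributions of $H/\Delta$ and $h_A$ converge in probability to centered Gaussians of variances $1$ and $\phi$.

*Entropy:—* Let $I=[x-\epsilon,x+\epsilon]$ and let $Z$ be standard normal. Approximate $1_I$ by trigonometric polynomials in Gaussian $L^2$. Equation (S12) gives

$$\|\mathcal E_A1_I(H/\Delta)-p_I(h_A)\|\to0,\qquad p_I(s)=\Pr(s+\sqrt{1-\phi}\,Z\in I).$$

Both operators lie between $0$ and $1$, and $s\ln s$ is uniformly approximable by polynomials on $[0,1]$. Also $\tau1_I(H/\Delta)\to\Pr(Z\in I)$. With $\varrho_I=p_I/\Pr(Z\in I)$, it follows that

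$$N_A\ln2-S_A^{\rm sh}\to\mathbb E\big[(\varrho_I\ln\varrho_I)(\sqrt\phi\,Z)\big]$$

in probability.

Since $\phi<1$, the function $\varrho_I$ stays bounded as $\epsilon\to0$. The limit is the relative entropy of the Gaussian with mean $\phi x$ and variance $\phi(1-\phi)$ with respect to the centered Gaussian of variance $\phi$. This equals $\frac12[\phi x^2-\phi-\ln(1-\phi)]$, which proves (4). The bound on the mean eigenstate entropy follows from concavity of the von Neumann entropy. ∎

## References

[1] F. Monteiro, M. Tezuka, A. Altland, D. A. Huse and T. Micklitz, *Quantum ergodicity in the many-body localization problem*, arXiv:2012.07884.

[2] B. L. Altshuler, Y. Gefen, A. Kamenev and L. S. Levitov, Phys. Rev. Lett. **78**, 2803 (1997).

[3] F. Monteiro, T. Micklitz, M. Tezuka and A. Altland, Phys. Rev. Research **3**, 013023 (2021).

[4] D. N. Page, Phys. Rev. Lett. **71**, 1291 (1993).

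[5] L. Vidmar and M. Rigol, Phys. Rev. Lett. **119**, 220603 (2017); Y. Huang, Nucl. Phys. B **938**, 594 (2019) and **966**, 115373 (2021); C. Murthy and M. Srednicki, Phys. Rev. E **100**, 022131 (2019).

[6] Y. Huang and Y. Gu, arXiv:1709.09160.

[7] Y. Huang, Y. Tan and N. Y. Yao, arXiv:2409.07043.

[8] L. Benigni and G. Cipolloni, arXiv:2608.03771.

[9] M. Nanda and D. Wang, arXiv:2609.39126, in the version containing Appendix D.

[10] A. I. Shnirelman, Uspekhi Mat. Nauk **29**(6), 181 (1974).

[11] A. Lucas, arXiv:1910.09539.

[12] H. Araki and H. Moriya, Rev. Math. Phys. **15**, 93 (2003).

[13] F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016).

[14] C. Krumnow, Z. Zimborás and J. Eisert, J. Math. Phys. **58**, 122204 (2017).

[15] J. Briët and P. Harremoës, Phys. Rev. A **79**, 052311 (2009).

[16] E. Mourre, Commun. Math. Phys. **78**, 391 (1981).

[17] J. Maldacena and D. Stanford, Phys. Rev. D **94**, 106002 (2016); D. A. Roberts, D. Stanford and A. Streicher, arXiv:1802.02633.

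[18] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012), Lemma 3.4.

[19] E. S. Meckes and M. W. Meckes, Electron. Commun. Probab. **18**, no. 78 (2013), Corollary 17.
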